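\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bU}{\overline U}
\newcommand{\vt}{\vartheta}
\newcommand{\py}{\partial_y}
\newcommand{\sM}{\mathscr M}
\newcommand{\sP}{\mathscr P}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sD}{\mathscr D}
\newcommand{\sS}{\mathscr S}
\newcommand{\sE}{\mathscr E}
\newcommand{\sG}{\mathscr G}
\newcommand{\tn}[1]{|\kern-0.25ex|\kern-0.25ex|#1|\kern-0.25ex|\kern-0.25ex|}
\newcommand{\av}[1]{\langle #1\rangle_T}

\begin{document}

\title[Stability of heat conducting Korteweg fluids]{Sharp stability criterion and decay rates for equilibrium states of one-dimensional heat conducting Korteweg fluids}
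\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines which constant states of the one-dimensional Navier--Stokes--Fourier--Korteweg system are nonlinearly stable, for an arbitrary smooth pressure law. The perturbation and the density gradient need only be small in $L^2\cap L^\infty$. Besides the states with $p_\rho>0$, the stable ones include the liquid--vapor critical point, whereas generic spinodal points are unstable. If the perturbation of a stable state is also integrable, with no restriction on its $L^1$ norm, we obtain the optimal decay rates and the asymptotic profile. For $p_\rho>0$ the rate is $t^{-1/4}$. At the critical point, velocity and temperature keep this rate, but the density decays like $t^{-1/8}$ and approaches a self-similar solution of a Cahn--Hilliard equation. The proof reduces the system to three scalar equations and controls their coupling by a bilinear space-time estimate.
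\end{abstract}

\keywords{Navier--Stokes--Fourier--Korteweg system, critical point, optimal decay, diffusion waves.}
\subjclass[2020]{35Q35, 35B35, 35B40}
\maketitle

\section{Introduction}

This paper concerns the large time behavior of a viscous, heat conducting and capillary fluid that fills the real line. Its density, velocity and temperature $U=(\rho,u,\theta)$ obey the Navier--Stokes--Fourier--Korteweg system of Dunn and Serrin \cite{DS},
\begin{equation}\label{NSFK}
\begin{aligned}
\rho_t+(\rho u)_x&=0,\\
(\rho u)_t+(\rho u^2+p)_x&=(\mu u_x+K)_x,\\
\big(\rho\varepsilon+\tfrac12\rho u^2\big)_t+\big(\rho u(\varepsilon+\tfrac12u^2)+pu\big)_x&=(\alpha\theta_x+\mu uu_x+uK-k\rho\rho_xu_x)_x,
\end{aligned}
\end{equation}
where $K=k\rho\rho_{xx}+\rho k_x\rho_x-\frac12k_\rho\rho\rho_x^2-\frac12k\rho_x^2$. The viscosity $\mu$, the conductivity $\alpha$ and the capillarity $k$ depend on $(\rho,\theta)$. Pressure, entropy and internal energy come from a free energy that involves the density gradient:
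\[
\Psi=\psi(\rho,\theta)+\frac{k}{2\rho}\rho_x^2,\qquad p=\rho^2\psi_\rho,\qquad s=-\Psi_\theta,\qquad \varepsilon=\Psi+\theta s .
\]
We write $\eta$ and $e$ for the values of $s$ and $\varepsilon$ at $\rho_x=0$. A bar denotes evaluation at a constant state $\bU=(\bar\rho,\bar u,\bar\theta)$ with $\bar\rho,\bar\theta>0$.

Plaza and Valdovinos \cite[Theorem 5.1]{PV} proved that perturbations of $\bU$ that are small in $(H^{n+1}\times H^n\times H^n)\cap L^1$, $n\ge3$, exist globally and decay like $t^{-1/4}$. They assume $p,p_\rho,p_\theta,e_\theta>0$ and $k_{\theta\theta}\le0$, and they build on the existence theory of Hattori and Li \cite{HL}. The linear dissipative structure is also studied in \cite{KSX}. For particular constitutive laws, large solutions were constructed by Chen, He and Zhao \cite{CHZ}. Han and Kim \cite{HK} recently proved the stability of Riemann patterns of the ideal gas under small $H^2\times H^1\times H^1$ perturbations.

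The condition $p_\rho>0$ excludes the critical point and the spinodal curve, which are central in a model of phase change (see \cite{DP} for models of near-critical flow). States with $p_\rho=0$ have been treated for the barotropic system in several dimensions \cite{CK,KT,KN}, and non-monotone pressures for the isothermal system in bounded domains \cite{GKT}. We know of no earlier stability result for \eqref{NSFK} on the line at such states. Our purpose is to remove every assumption on the pressure, together with the high regularity and the smallness in $L^1$. We measure perturbations by
\[
\tn{U-\bU}:=\|(\rho-\bar\rho,\rho_x,u-\bar u,\theta-\bar\theta)\|_{L^2\cap L^\infty},
\]
and we distinguish the following types of states.
\begin{center}
\begin{tabular}{cl}
I & $\bar p_\rho>0$;\\
II & $\bar p_\theta\ne0$, \ $\bar p_\rho=\bar p_{\rho\rho}=0$, \ $\bar p_{\rho\rho\rho}>0$;\\
III & $\bar p_\theta\ne0$, \ $\bar p_\rho=\bar p_{\rho\rho}=\bar p_{\rho\rho\rho}=\bar p_{\rho\rho\rho\rho}=0$;\\
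IV & $\bar p_\theta\ne0$, \ $\bar p_\rho=\bar p_{\rho\rho}=0$, \ and neither II nor III.
\end{tabular}
\end{center}
Types II--IV are called \emph{degenerate}. Assuming only $\bar e_\theta,\bar\mu,\bar\alpha,\bar k>0$, we prove the following.
\begin{enumerate}
\item In the norm $\tn{\cdot}$, states of type I, II or III are asymptotically stable, and all other constant states are unstable (Theorems \ref{main} and \ref{unst}).
\item If a small perturbation of a stable state lies in $L^1$, with any norm, then $(\rho_x,u-\bar u,\theta-\bar\theta)$ decays like $t^{-1/4}$ in every $H^n$. The density decays like $t^{-1/4}$ for type I and like $t^{-1/8}$ for types II and III. We find the leading term, which shows that these rates are optimal (Theorem \ref{main}).
\item If the perturbation must also be small in $L^1$, as in \cite{PV}, and $(\bar p_\rho,\bar p_\theta)\neq(0,0)$, then the stable states are exactly those of types I--IV (Corollary \ref{class}).
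\end{enumerate}
For a van der Waals fluid, the stable states are thus those with $p_\rho>0$ and the critical point, which is of type II. The rest of the spinodal curve is unstable.

A Duhamel argument as in \cite{PV} does not reach these results. In one dimension the quadratic terms are critical for $L^1$ data, so they cannot be treated as a perturbation when the mass is large. Moreover, at a degenerate state one mode is damped only at the rate $\xi^4$. We use instead a nonlinear change of unknowns that leads to two Burgers equations for the sound waves and a Cahn--Hilliard equation for the entropy. The three waves travel at different speeds, so their products are square integrable in space-time, with a bound that involves only the $L^2$ norm. Each scalar equation has a contraction property that is valid for large data. These facts yield a recursion that raises the decay exponent from zero to its optimal value.

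Several ingredients are classical. Convergence to Burgers and heat waves for small solutions of viscous conservation laws is proved in \cite{Ka,LZ}. For the compressible Navier--Stokes equations, optimal decay without smallness of the low frequency norm is obtained in several dimensions in \cite{XX}; see also \cite{LL} for large perturbations of contact waves. Fourth order asymptotics of small solutions of the Cahn--Hilliard equation appear in \cite{EW}. We borrow the use of the density gradient as an extra unknown \cite{BDD}, normal forms \cite{Sh}, the interaction functional of Bony \cite{Bo}, Nash's argument \cite{Na}, monotonicity in $H^{-1}$ \cite{Br}, and the usual passage from linear to nonlinear instability \cite{He}. The local theory is in the spirit of \cite{KL}.

\subsection*{Plan of the paper}
Section \ref{sec2} contains the Lagrangian formulation and the local theory. The new unknowns are constructed in Section \ref{sec3}, and the scalar equations are studied in Section \ref{sec4}. Section \ref{sec5} proves the nonlinear estimates and the main theorem. Section \ref{sec6} treats instability. Two auxiliary proofs are given in the appendices.

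\subsection*{On notation}
The norm of $H^n(\R)$ is $\|\cdot\|_n$, and $X=L^2(\R)\cap L^\infty(\R)$. The norm of $L^p$ in time with values in $L^q(\R)$ is $\|\cdot\|_{p,q}$, on an interval given by the context. Unless stated otherwise, the constants in $\lesssim$ depend only on the fluid, on $\bU$ and on the number of derivatives. We often use
\begin{equation}\label{GN}
\|f\|_{L^\infty}^2\le\|f\|_0\|f'\|_0,\qquad \|f'\|_0^2\le\|f\|_0\|f''\|_0,\qquad \|f'\|_{L^4}^2\le3\|f\|_{L^\infty}\|f''\|_0 .
\end{equation}

\section{Preliminaries}\label{sec2}

\subsection{Hypotheses and the mass coordinate}
The only standing assumption is:
\begin{itemize}
\item[(H)] $\psi,\mu,\alpha,k$ are smooth near $(\bar\rho,\bar\theta)$, and $\bar e_\theta,\bar\mu,\bar\alpha,\bar k>0$.
\end{itemize}
By Galilean invariance we take $\bar u=0$. We use the mass coordinate $dy=\rho\,dx-\rho u\,dt$ and regard all coefficients as functions of $v=1/\rho$ and $\theta$. Thus $\eta_v=p_\theta$ and $\eta_\theta=e_\theta/\theta$. Set
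\[
\phi=v-\bar v,\quad w=v_y,\quad \vt=\theta-\bar\theta,\quad \pi=p-\bar p,\quad z=s-\bar\eta,\qquad
\lambda=k\rho^5,\quad \nu=\mu\rho,\quad a=\alpha\rho/\theta .
\]
Since $\partial_x=\rho\py$, we have $\Psi=\psi+\frac12\lambda w^2$ and $K=\frac12\lambda_vw^2-(\lambda w)_y$. System \eqref{NSFK} becomes
\begin{equation}\label{Lag}
\begin{gathered}
\phi_t=u_y,\qquad u_t=\Sigma_y,\qquad (\varepsilon+\tfrac12u^2)_t=\big(u(\Sigma-\bar p)+\theta a\vt_y+\lambda wu_y\big)_y,\\
\Sigma:=-\pi+\tfrac12\lambda_vw^2-(\lambda w)_y+\nu u_y .
\end{gathered}
\end{equation}
The relation $d\varepsilon=\theta\,ds+\Psi_v\,dv+\Psi_w\,dw$ gives the entropy balance
\begin{equation}\label{ent}
z_t=(a\vt_y)_y+\sigma,\qquad \sigma:=(\nu u_y^2+a\vt_y^2)/\theta .
\end{equation}
Hence $\mathsf h:=\varepsilon+\frac12u^2-\bar e+\bar p\phi-\bar\theta z$ and $H:=\int\mathsf h\,dy$ satisfy
\begin{equation}\label{Hid}
H'(t)=-\bar\theta\int\sigma\,dy .
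\end{equation}
Taylor's formula in $\theta$, applied to $\varepsilon-\bar\theta s=\Psi-\vt\Psi_\theta$, shows that near the equilibrium
\begin{equation}\label{hexp}
\mathsf h=W(\phi)+\tfrac12\lambda(v,\bar\theta)w^2+\tfrac12u^2+\big(\tfrac12\bar\eta_\theta+o(1)\big)\vt^2,\qquad
W(\phi):=\int_0^\phi\big(\bar p-p(\bar v+\xi,\bar\theta)\big)d\xi .
\end{equation}

\subsection{Local well-posedness for bounded perturbations}
Let $Y=(\phi,u,\vt)$ and $V=(\phi,w,u,\varepsilon+\frac12u^2-\bar e)$. Since $\bar e_\theta>0$, the map $(Y,w)\mapsto V$ is a diffeomorphism near $0$; no sign of $k_{\theta\theta}$ is needed. For small perturbations, $\|V\|_X$ is comparable to $\tn{U-\bU}$, and $\|Y\|_{L^1}$ to $\|U-\bU\|_{L^1}$.

Write the first equation as $\phi_t=(\phi_y-w+u)_y$ and add $w_t=u_{yy}$. Then \eqref{Lag} takes the form
\begin{equation}\label{par}
V_t=\big(\mathsf B(V)V_y+\mathsf f(V)\big)_y .
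\end{equation}
The constraint $w=\phi_y$ is preserved, because $\phi_y-w$ solves the heat equation. The matrix $\mathsf B(0)$ is block triangular. Its eigenvalues are $1$, $\bar a/\bar\eta_\theta$ and the roots of $x^2-\bar\nu x+\bar\lambda$, all with positive real part. Let $\Gamma_t$ be the kernel of the Fourier multiplier $\exp\big(t(-\xi^2\mathsf B(0)+i\xi\mathsf f'(0))\big)$.

By a \emph{solution} on $[0,T]$ we mean a weak solution $V\in C([0,T];L^2)\cap L^2(0,T;H^1)$ of \eqref{par} with $w=\phi_y$ and $|V|\le\delta_0$, where $\delta_0$ is a small fixed constant.

\begin{lemma}\label{loc}
There is $\delta_1>0$ with the following properties.

\textup{(a)} If $\|V_0\|_X\le\delta_1$, there is a unique solution on $[0,2]$, and
\[
\|V(t)\|_X+t^{1/2}\|V_y(t)\|_X\lesssim\|V_0\|_X,\qquad \|V(1)-\Gamma_1*V_0\|_1\lesssim\|V_0\|_X^2 .
\]

\textup{(b)} A solution with $\|V\|_X\le\delta_1$ on $[0,T]$ is smooth for $t>0$ with values in every $H^n$. It satisfies $\|V(t)\|_0\lesssim\|V(t')\|_0$ for $0\le t-t'\le2$. For $2\le t\le T$,
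\[
\|V(t)\|_n\lesssim\|V(t-1)\|_0,\qquad \int_t^T\|V_{yy}\|_n^2\lesssim\|V(t-1)\|_0^2+\int_t^T\|V_{yy}\|_0^2 .
\]

\textup{(c)} If moreover $Y_0\in L^1$, then $\|V(t)\|_{W^{n,1}}\le C_{n,t}(\|Y_0\|_{L^1}+\|V_0\|_X)$ for $0<t\le T$, and the integrals of $\phi$, $u$ and $V_4$ are conserved.
\end{lemma}
\begin{proof} See Appendix \ref{appA}. \end{proof}

\section{Decoupled perturbation system}\label{sec3}

In Sections \ref{sec3}--\ref{sec5} the state is of one of the types I--IV. Then $c^2:=-\bar p_v+\bar p_\theta^2/\bar\eta_\theta$ is positive, and $c>0$ is the Lagrangian sound speed. The Jacobian of $(v,\theta)\mapsto(p,\eta)$ equals $-\bar\eta_\theta c^2$ at $\bU$. Hence there are smooth functions $\mathsf v,\mathsf t,\mathsf a$ of $(\pi,z)$ such that
\begin{equation}\label{vta}
(\phi,\vt,a)=(\mathsf v,\mathsf t,\mathsf a)(\pi,z)+O(w^2),
\end{equation}
where $O(w^2)$ is a smooth multiple of $w^2$. At the origin, $\mathsf v_\pi=-c^{-2}$, $\mathsf v_z=\mathsf t_\pi=\ell$ and $\bar a\,\mathsf t_z=d_0$, with the notation
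\begin{equation}\label{const}
\begin{gathered}
\ell=\frac{\bar p_\theta}{\bar\eta_\theta c^2},\qquad d_0=-\frac{\bar a\bar p_v}{\bar\eta_\theta c^2},\qquad d=\frac{\bar a\bar\lambda}{\bar\eta_\theta c^2},\\
d_*=\tfrac12(\bar\nu+\bar a\ell^2c^2),\qquad b=-\tfrac18c^4\,\mathsf v_{\pi\pi}(0,0).
\end{gathered}
\end{equation}

Put $\Theta(z)=\int_0^z(\mathsf a\mathsf t_z)(0,z')\,dz'$. For type I, $\Theta'(0)=d_0>0$. For degenerate states $\ell=1/\bar p_\theta$. On the isobar $\pi=w=0$ we then have $\phi=\ell z+O(z^2)$ and $\vt=(\ell+O(z))W'(\phi)$. Therefore
\begin{equation}\label{gam}
\Theta(z)=\gamma z^3+O(z^4),\qquad \gamma=\frac{\bar a\bar\rho^6\bar p_{\rho\rho\rho}}{6\bar p_\theta^4},
\end{equation}
and $\Theta(z)=O(z^5)$ for type III. Set $m=0$ for type I, $m=1$ for types II and IV, and $m=2$ for type III. Near $0$ we always have $|\Theta'(z)|\lesssim z^{2m}$, and $\Theta'(z)\gtrsim z^{2m}$ for types I and II. We extend $\Theta$ smoothly from a neighborhood of $0$ to $\R$, in such a way that $\Theta'\ge d_0/2\ge0$ for types I and II.

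\subsection{Classes of nonlinear terms}
Consider the ring of smooth functions of finitely many of the variables $\py^jY$, $j\ge0$, defined for small $(Y,w)$. Remainders will be sorted into ideals of this ring. An element of an ideal is a finite sum of generators with smooth coefficients, so it suffices to estimate the generators.

Let $\chi=w$ for type I and $\chi=z^mz_y$ otherwise. With parentheses denoting generated ideals, set
\begin{gather*}
\sM=(\py^jY:j\ge0),\qquad \sP=(\py^jY:j\ge1),\qquad \sQ=(u,\pi)+\sP,\\
\sD_0=(u_y,\vt_y,\chi)+(\py^jY:j\ge2),\\
\sS=\sM\sD_0+\sP\sQ+(u,\pi)^3+(zu,\,z\pi,\,c^2u^2-\pi^2),\\
\sD=\sS+\sD_0,\qquad \sE=\sS+(\py^ju,\py^j\vt:j\ge2),\qquad \sG=\sD^2+\vt_y\sP .
\end{gather*}
The elements of $\sD$ will turn out to be square integrable in space-time, and those of $\sS$ to be smaller still. In a formula, the name of an ideal stands for one of its elements. We write $f\equiv g$ if $f-g\in\sE$.

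For type I we have $\sP=\sD_0$. For degenerate states, the identity $z_y=s_vw+s_\theta\vt_y+s_ww_y$ can be solved for $w$. Moreover $\mathsf t_zz_y\in(z^{2m}z_y,\pi z_y)$, so differentiating \eqref{vta} gives
\begin{equation}\label{piy}
\pi_y-\bar p_v w-\bar p_\theta\vt_y\in\sM\sD_0+\sP\sQ,\qquad \pi_y\in\sD_0+\sP\sQ,\qquad \sP\subset(z_y)+\sD_0 .
\end{equation}
These relations are obvious for type I. The definitions and Leibniz's rule now give
\begin{equation}\label{rules}
\begin{gathered}
\sM\sD\subset\sS\subset\sE\subset\sD\subset\sQ,\qquad \sS\subset\sM\sQ,\qquad \sQ\sG\subset\sS\sD,\\
\py\sQ\subset\sD,\qquad \py(\sM\sQ)\subset\sS,\qquad \py\sE\subset\sE .
\end{gathered}
\end{equation}
Finally, $z_t=s_vu_y+s_\theta\vt_t+s_wu_{yy}$ with $s_w=-\lambda_\theta w$. Hence \eqref{Lag} and \eqref{ent} imply
\begin{equation}\label{basic}
\Sigma=-\pi-\bar\lambda w_y+\bar\nu u_y+\sS,\qquad \bar\eta_\theta\vt_t+\bar p_\theta u_y-\bar a\vt_{yy}\in\sS,\qquad \vt_t\equiv-\ell c^2u_y,\qquad z_t\equiv0 .
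\end{equation}

\subsection{New perturbation variables}

\begin{proposition}\label{nf}
There are $R_0\in\sM$ and $R_\pm\in\sQ$ with
\begin{equation}\label{Rform}
R_0-z-\bar a\ell u_y\in\sE\cap\sP,\qquad R_\pm-(u\pm\pi/c)\in(u,\pi)^2+(z\pi)+\sD\cap\sP,
\end{equation}
such that smooth solutions satisfy
\begin{align}
\partial_tR_\pm\pm c\py R_\pm&=(bR_\pm^2+d_*\py R_\pm+F_\pm)_y+g_\pm,\label{Bur}\\
\partial_tR_0&=\big(\Theta(R_0)-d\py^2R_0+F_0\big)_{yy}+\py F_1+\sigma,\label{CH}
\end{align}
with $F_\pm,F_0\in\sE$, $F_1\in\sQ\sD$ and $g_\pm\in\sG$. Moreover
\begin{equation}\label{recov}
R_0^m\py R_0\equiv z^mz_y,\qquad \py^2R_0\equiv\bar p_\theta w_y,
\end{equation}
and, for type I,
\begin{equation}\label{recovI}
w-c^{-2}\bar\lambda w_{yy}\equiv\py\big(\ell R_0+(R_--R_+)/(2c)\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Sound waves.} Let $q=\phi-\mathsf v(0,z)$. By \eqref{vta},
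\[
q+c^{-2}\pi-\tfrac12\mathsf v_{\pi\pi}(0,0)\pi^2\in(z\pi,\pi^3,w^2),
\]
so $-\pi=c^2q+4c^2bq^2+\sS$. Define
\[
\hat u=u-\bar a\ell\vt_y,\qquad \hat q=q+c^{-2}(d_*u_y-\bar\lambda w_y).
\]
Then $\Sigma=c^2\hat q+4c^2b\hat q^2+(\bar\nu-d_*)u_y+\sS$, and in particular $\Sigma_y\equiv c^2\hat q_y$. By \eqref{ent},
\[
q_t=\big(u-\mathsf v_z(0,z)a\vt_y\big)_y+\mathsf v_{zz}(0,z)az_y\vt_y-\mathsf v_z(0,z)\sigma=(\hat u+\sS)_y+\sG .
\]
We also have $\hat q_t=q_t+c^{-2}(d_*\Sigma_y-\bar\lambda u_{yy})_y$ and $\hat u_t=(\Sigma-\bar a\ell\vt_t)_y$. By \eqref{basic} and the value of $d_*$,
\[
\hat q_t=(\hat u+d_*\hat q_y+\sE)_y+\sG,\qquad \hat u_t=(c^2\hat q+4c^2b\hat q^2+d_*\hat u_y+\sE)_y .
\]
Put $r_\pm=\hat u\mp c\hat q$. Since $r_+r_-\in u^2-\pi^2/c^2+\sS=\sS$, we obtain
\[
(\partial_t\pm c\py)r_\pm=\big(br_+^2+br_-^2+d_*\py r_\pm+\sE\big)_y+\sG .
\]
Multiply the equation for $r_\mp$ by $2r_\mp$. We have $r_\mp(r_\mp^2)_y=\frac23(r_\mp^3)_y$, $r_\mp(r_\pm^2)_y\in\sD^2$ and $r_\mp\py\sD\subset\py\sS+\sD^2$. Thus $(\partial_t\mp c\py)r_\mp^2\in\py\sS+\sG$, and consequently
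\[
R_\pm:=r_\pm\mp\frac b{2c}\,r_\mp^2
\]
satisfies \eqref{Bur} and \eqref{Rform}.

\emph{Entropy wave.} Let $\mathsf K(\pi,z)=\int_0^z(\mathsf a\mathsf t_z)(\pi,z')\,dz'$ and $\mathsf j(z)=(\mathsf a\mathsf t_\pi-\mathsf K_\pi)(0,z)$. Then $\mathsf K-\Theta\in(z\pi)$ and $\mathsf j(0)=\bar a\ell$. From \eqref{vta},
\[
a\vt_y=\mathsf K_y+(\mathsf a\mathsf t_\pi-\mathsf K_\pi)\pi_y+\sP\sD=(\Theta(z)+\sS)_y+\mathsf j\pi_y+\sQ\sD .
\]
Since $\pi_y=-u_t+(\Sigma+\pi)_y$ and $\Sigma+\pi\in\sD$, \eqref{basic} gives
\begin{align*}
\mathsf j\pi_y&=-(\mathsf ju)_t+\big(\mathsf j(\Sigma+\pi)\big)_y+\mathsf j'\big(uz_t-z_y(\Sigma+\pi)\big)\\
&=-(\mathsf ju)_t+\big(\bar a\ell(\bar\nu u_y-\bar\lambda w_y)+\sS\big)_y+\sQ\sD .
\end{align*}
Define
\[
R_0:=z+(\mathsf j(z)u)_y+c^{-2}\bar a(\bar\nu-d_0)\vt_{yy}.
\]
This satisfies \eqref{Rform}. By \eqref{ent}, \eqref{basic} and $\bar a\ell\bar\lambda=d\bar p_\theta$,
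\[
\partial_tR_0=\big(\Theta(z)+d_0\bar a\ell u_y-d\bar p_\theta w_y+\sE\big)_{yy}+(\sQ\sD)_y+\sigma .
\]
Now $\Theta(R_0)=\Theta(z)+d_0(R_0-z)+\sM\sD\equiv\Theta(z)+d_0\bar a\ell u_y$. Also $\py R_0\equiv z_y$, $R_0-z\in\sP$ and $z_{yy}\equiv\bar p_\theta w_y$. This proves \eqref{CH} and \eqref{recov}.

For type I we have $\hat q_y\equiv w-\ell z_y-c^{-2}\bar\lambda w_{yy}$ and $2c\hat q_y\equiv\py(R_--R_+)$, which gives \eqref{recovI}.
\end{proof}

\section{Decay for the scalar equations}\label{sec4}

In this section the forcing terms are given functions, and nothing is assumed to be small. Solutions are smooth in time with values in every $H^n$, on an interval $[t_1,T]$ with $t_1\ge1$. The constants in $\lesssim$ do not depend on $t_1$ or $T$.

\subsection{The sound waves}
In a moving frame, \eqref{Bur} reads
\begin{equation}\label{B0}
R_t=(bR^2+d_*R_y+F)_y+g .
\end{equation}
Let $f(t)$ be an upper bound for $\|F\|_{2,2}^2+\|g\|_{4/3,1}^2$ on $(t,T)$. Multiplying by $R$ and using \eqref{GN}, we find
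\begin{equation}\label{Ben}
\frac d{dt}\|R\|_0^2+d_*\|R_y\|_0^2\lesssim\|F\|_0^2+\|g\|_{L^1}^{4/3}\|R\|_0^{2/3},
\end{equation}
and hence
\begin{equation}\label{Ben2}
\sup_{[t,T]}\|R\|_0^2+\int_t^T\|R_y\|_0^2\lesssim\|R(t)\|_0^2+f(t).
\end{equation}

\begin{lemma}\label{hub}
If $t_1\le t_0\le T/2$ and $R(t_0)=R'+R''$, then
\[
\|R(T)\|_0^2\lesssim\Pi:=T^{-1/2}\|R'\|_{L^1}^2+\|R''\|_0^2+f(t_0).
\]
\end{lemma}

\begin{proof}
We may assume $\Pi>0$. Let $\delta=T^{-1/4}\Pi^{1/2}$ and $\mathsf e(x)=\sqrt{\delta^2+x^2}-\delta$, so that $|\mathsf e'|\le1$ and $0<\mathsf e''\le1/\delta$. Multiplying \eqref{B0} by $\mathsf e'(R)$ gives, on $[t_0,T]$,
\[
\int\mathsf e(R)\,dy\le\|R'\|_{L^1}+\frac{\|R''\|_0^2}{2\delta}+\frac{f(t_0)}{4d_*\delta}+T^{1/4}f(t_0)^{1/2}\lesssim T^{1/4}\Pi^{1/2}.
\]
The function $R^\sharp=\operatorname{sgn}(R)(|R|-\delta)_+$ satisfies $|R^\sharp|\le\mathsf e(R)$, $|R^\sharp_y|\le|R_y|$ and $|R-R^\sharp|^2\le3\delta\,\mathsf e(R)$. Nash's inequality $\|R^\sharp\|_0^3\lesssim\|R^\sharp\|_{L^1}^2\|R^\sharp_y\|_0$ therefore yields
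\[
x(t):=\|R(t)\|_0^2\lesssim\Pi+\Pi^{2/3}\big(T\|R_y\|_0^2\big)^{1/3}.
\]

Let $L$ be a large constant. If $x(t)\le L\Pi$ for some $t\in[t_0,T]$, we conclude by \eqref{Ben2}. Otherwise $d_*\|R_y\|_0^2\ge c_1x^3/(T\Pi^2)$ on $[t_0,T]$, with $c_1>0$ independent of $L$. Dividing \eqref{Ben} by $x^3$ and integrating gives
\[
x(T)^{-2}\ge\Pi^{-2}\big(c_1-CL^{-3}-CL^{-8/3}\big).
\]
This proves the claim if $L$ is large.
\end{proof}

Let $\mathsf g_t$ be the kernel of $e^{td_*\py^2}$. The Burgers wave of mass $M$ is
\[
\Phi^M(y,t)=\frac{d_*}b\,\py\log\Big(1+(e^{bM/d_*}-1)\int_{-\infty}^y\mathsf g_t\Big),
\]
with $\Phi^M=M\mathsf g_t$ if $b=0$. Every $L^1$ solution of \eqref{B0} with $F=g=0$ and mass $M$ satisfies $\|R-\Phi^M\|_{L^1}\to0$. This follows from the corresponding fact for the heat equation by the Hopf--Cole transformation \cite{Ho}.

\begin{lemma}\label{bdec}
Suppose $R(t_1)\in L^1$ and $f(t)\le\Lambda t^{-r}$ on $[t_1,T]$.

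\textup{(a)} If $0\le r\le2/5$ and $T\ge4t_1^2$, then, uniformly in $r$,
\[
\|R(T)\|_0^2\lesssim T^{-1/2}\|R(t_1)\|_{L^1}^2+(\Lambda+\Lambda^2)\,T^{-r/(2-2r)} .
\]

\textup{(b)} If $1/2<r\le3/4$ and $T=\infty$, then $g\in L^1(\R\times(t_1,\infty))$ and $\|R-\Phi^M\|_0=o(t^{-1/4})$, where $M=\int R(t_1)+\iint g$.
\end{lemma}

\begin{proof}
Let $\zeta_t=d_*\zeta_{yy}+F_y$ with $\zeta(t_1)=0$. The times before $t/2$ contribute at most $Ct^{-1/2}\int_{t_1}^{t/2}\|F\|_0$ to $\|\zeta(t)\|_0$, and the later times are handled by the energy estimate. Summing over dyadic intervals gives
\begin{equation}\label{zeta}
\|\zeta(t)\|_0^2+\int_t^T\|\zeta_y\|_0^2\lesssim\Lambda t^{-r}.
\end{equation}
The difference $\tilde R=R-\zeta$ solves
\[
\tilde R_t=\big(b(\tilde R+2\zeta)\tilde R+d_*\tilde R_y\big)_y+2b\zeta\zeta_y+g .
\]
A linear drift-diffusion equation in divergence form does not increase the $L^1$ norm. Hence
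\begin{equation}\label{L1}
\|\tilde R(t)\|_{L^1}\le\|R(t_1)\|_{L^1}+C\sum_{\tau=2^jt_1\le t}\big(\Lambda\tau^{1/2-r}+\Lambda^{1/2}\tau^{1/4-r/2}\big),
\end{equation}
where the sum runs over integers $j\ge0$.

(a) Apply Lemma \ref{hub} with $R'=\tilde R(t_0)$, $R''=\zeta(t_0)$ and $t_0=\frac12T^{1/(2-2r)}$. The sum in \eqref{L1} is then at most $C(\Lambda+\Lambda^{1/2})t_0^{1/2-r}$, and $T^{-1/2}t_0^{1-2r}\lesssim t_0^{-r}$.

(b) Here the constants may depend on the solution. The series in \eqref{L1} converges. Lemma \ref{hub} on $[t/2,t]$ and \eqref{Ben2} give $\|R(t)\|_0^2+\int_t^\infty\|R_y\|_0^2=O(t^{-1/2})$. Together with \eqref{zeta}, this shows that $\tilde g=g+b(2\tilde R\zeta+\zeta^2)_y$ has norm $O(t^{1/4-r/2})$ in $L^1(\R\times(t,2t))$. So $\tilde R$ solves Burgers' equation with the integrable source $\tilde g$.

Compare $\tilde R$, by $L^1$ contraction, with the unforced solution that starts from $\tilde R(t_2)$, and let $t_2\to\infty$. This gives $\|\tilde R-\Phi^M\|_{L^1}\to0$. There is $t'\in[t/2,t]$ with $\|(\tilde R-\Phi^M)_y(t')\|_0^2=O(t^{-3/2})$. By Nash's inequality and \eqref{zeta}, $D=R-\Phi^M$ satisfies $\|D(t')\|_0^2=o(t^{-1/2})$.

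Finally $\|\Phi^M_y\|_{L^\infty}=O(1/t)$, so $D$ satisfies \eqref{Ben} with the extra term $Ct^{-1}\|D\|_0^2$ on the right. Gronwall's lemma gives $\|D(t)\|_0^2\le C(\|D(t')\|_0^2+t^{-r})=o(t^{-1/2})$.
\end{proof}

\subsection{The entropy wave}
Let $\Theta_*=\Theta$ for types I and II, and $\Theta_*=0$ for types III and IV. Thus $\Theta_*'\ge d_0/2\ge0$. Consider
\begin{equation}\label{C0}
R_t=(\Theta_*(R)-dR_{yy}+F_0)_{yy}+\py F_1+\sigma,
\end{equation}
and put $\mathcal F(T)=\|F_0\|_{4/3,2}+\|F_1\|_{1,2}$ on $(t_1,T)$.

We use the following comparison estimate. Let $Z_1,Z_2\in L^\infty(t_1,T;H^1)$, and suppose that $Z=Z_1-Z_2$ satisfies
\[
Z_t=\big(\Theta_*(Z_1)-\Theta_*(Z_2)-dZ_{yy}+F\big)_{yy}+\py\tilde F,\qquad Z(t_1)=\py D(t_1),\quad D(t_1)\in L^2 .
\]
Then $Z=D_y$ for all times. Multiplying the equation for $D$ by $D$, and using monotonicity,
\[
\tfrac12\tfrac d{dt}\|D\|_0^2+\tfrac12d_0\|D_y\|_0^2+d\|D_{yy}\|_0^2\le\|D_y\|_0\|F\|_0+\|D\|_0\|\tilde F\|_0 .
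\]
Since $\|D_y\|_{4,2}^2\le\|D\|_{\infty,2}\|D_{yy}\|_{2,2}$, it follows that
\begin{equation}\label{comp}
\|D\|_{\infty,2}+\|Z\|_{4,2}+d_0^{1/2}\|Z\|_{2,2}\lesssim\|D(t_1)\|_0+\|F\|_{4/3,2}+\|\tilde F\|_{1,2}.
\end{equation}

\begin{lemma}\label{cdec}
For every $h>0$ and $t\in[t_1,T]$, a solution of \eqref{C0} satisfies
\[
\|R(t)\|_0\lesssim h^{-1}\Big(\|\mathbf 1_{[-h,h]}*R(t_1)\|_0+h^{1/2}\|\sigma\|_{1,1}+\mathcal F(T)\Big)+h^2\|R_{yy}(t)\|_0 .
\]
\end{lemma}

\begin{proof}
Apply \eqref{comp} to the translates $R(\cdot\pm h)$, for which $D=\mathbf 1_{[-h,h]}*R$. The term $\mathbf 1_{[-h,h]}*\sigma$ is included in $\tilde F$. Then use $\|R-D/(2h)\|_0\lesssim h^2\|R_{yy}\|_0$.
\end{proof}

\begin{lemma}\label{prof}
For all $\gamma\ge0$ and $M\in\R$ there is a unique $\Xi=\Xi(x)\in H^1$ such that
\[
d\,\Xi'''-\gamma(\Xi^3)'=\tfrac14x\,\Xi,\qquad x\,\Xi\in L^2,\qquad \int\Xi=M .
\]
\end{lemma}
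\begin{proof} See Appendix \ref{appB}. \end{proof}

We now define the entropy wave $\Phi_0$ of mass $M$. For type I, let $\kappa=1/2$, let $\mathsf G_t$ be the kernel of $e^{td_0\py^2}$, and set $\Phi_0=M\mathsf G_t$. For types II and III, let $\kappa=1/4$, let $\mathsf G_t$ be the kernel of $e^{-td\py^4}$, and set $\Phi_0=t^{-1/4}\Xi(t^{-1/4}y)$, with $\gamma$ as in \eqref{gam}. In the latter case $\Phi_0$ solves the Cahn--Hilliard equation
\[
\partial_t\Phi_0=(\gamma\Phi_0^3-d\py^2\Phi_0)_{yy}.
\]
In all cases $\|\Phi_0(t)\|_0^2=t^{-\kappa}\|\Phi_0(1)\|_0^2$. We write $\av g=\frac2T\int_{T/2}^T\|g\|_0^2\,dt$.

\begin{lemma}\label{cprof}
For types \textup{I--III}, let $R$ solve \eqref{C0} on $[t_1,\infty)$, with $R(t_1)\in L^1$, $\|\sigma\|_{1,1}<\infty$ and $\mathcal F(T)=o(T^{\kappa/2})$. Let $\Phi_0$ have mass $M=\int R(t_1)+\iint\sigma$.

\textup{(a)} We have $\av{R-\Phi_0}=o(T^{-\kappa})$.

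\textup{(b)} If also $\|R(T)\|_0^2\le\min_{[T/2,T]}\|R\|_0^2+o(T^{-\kappa})$, then $\|(R-\Phi_0)(T)\|_0^2=o(T^{-\kappa})$.
\end{lemma}

\begin{proof}
Let $\zeta(t)=\mathsf G_t*\big(R(t_1)+\int_{t_1}^t\sigma\big)-M\mathsf G_t$. The function in parentheses converges in $L^1$ to a function of mass $M$. Hence $\|\py^j\zeta\|_{L^p}=o(t^{-\kappa(j+1-1/p)})$.

Apply \eqref{comp} to $Z_1=R$ and $Z_2=\Phi_0+\zeta$. By Plancherel's theorem, for $g\in L^1$ the function $g-\mathsf G_t*g$ has a primitive of $L^2$ norm at most $Ct^{\kappa/2}\|g\|_{L^1}$. Together with Hardy's inequality for $\Phi_0-M\mathsf G_t$, this shows that $D(t_1)\in L^2$. It also shows that $\sigma-\mathsf G_t*\sigma$ contributes $o(T^{\kappa/2})$ to $\|\tilde F\|_{1,2}$. The other new forcing term is
\[
F-F_0=\begin{cases}\Theta(Z_2)-d_0Z_2-d\py^2Z_2&\text{for type I},\\ \Theta_*(Z_2)-\gamma\Phi_0^3&\text{for types II and III}.\end{cases}
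\]
Its $L^2$ norm is $O(t^{-3/4})$ in the first case and $o(t^{-5/8})$ in the second. So the right side of \eqref{comp} is $o(T^{\kappa/2})$. Using $\|Z\|_{2,2}$ for type I and $\|Z\|_{4,2}$ otherwise, we get (a).

By (a), there are times $t'\le T$ with $t'/T\to1$ and $\|(R-\Phi_0)(t')\|_0^2=o(T^{-\kappa})$. The hypothesis of (b) then gives $\|R(T)\|_0^2\le\|\Phi_0(T)\|_0^2+o(T^{-\kappa})$. On the other hand, at time $T$,
\[
\int(R-\Phi_0)\Phi_0=\int\zeta\Phi_0-\int D\,\py\Phi_0=o(T^{-\kappa}).
\]
Expanding $\|R-\Phi_0\|_0^2$ proves (b).
\end{proof}

\section{Global decay and asymptotic profile}\label{sec5}

\subsection{Nonlinear energy estimates}
Let $V$ be a solution on $[0,T]$ with $\|V\|_X\le\delta_1$, and let $2\le t_0\le T<\infty$. Space-time norms are taken on $(t_0,T)$. Put $G(t)=\|(w,u,\vt,\pi)(t)\|_0^2$ and
\begin{gather*}
A^2=A(t_0,T)^2=\sup_{[t_0-1,T]}\|V\|_0^2+\|(u_y,\vt_y,\chi,V_{yy})\|_{2,2}^2,\\
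B^2=A^4+\sup_{[t_0,T]}G+\|(u_y,\vt_y)\|_{2,2}^2,\qquad \omega=(AB)^{1/2}.
\end{gather*}
Throughout this subsection $A\le\delta_2$, a small constant. Then $A^2\le B\lesssim\omega\lesssim A$. A bound on an ideal means the same bound for each of its elements, with a constant that depends on the element.

\begin{lemma}[interaction estimate]\label{inter}
We have $B^2\lesssim G(t_0)+A^4$, and
\begin{gather}
\|\sM\|_{\infty,\infty}+\|\sQ\|_{\infty,2}\lesssim\omega,\qquad \|\sM\|_{\infty,2}+\|\sP\|_{4,2}\lesssim A,\label{e1}\\
\|\sD\|_{2,2}\lesssim A,\qquad \|\sS\|_{2,2}\lesssim\omega A,\qquad \|\sE\|_{2,2}+\|\py R_\pm\|_{2,2}\lesssim\omega .\label{e2}
\end{gather}
\end{lemma}

\begin{proof}
The bound on $B$ follows from \eqref{Hid} and \eqref{hexp}. Indeed, for type I, $H$ is comparable to $G$. For degenerate states we use $|W|\lesssim\phi^4$, $|\pi|\lesssim|\vt|+|\phi|^3$ and $\int\phi^4\lesssim A^4$.

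By Lemma \ref{loc}(b), $\|\py^jV\|_{\infty,2}+\|\py^{j+2}V\|_{2,2}\lesssim A$ for all $j$. By the Gagliardo--Nirenberg inequalities the same holds for $Y$. In particular all coefficients are bounded. Interpolation gives
\[
\|\py^j(w,u,\vt)\|_{\infty,2}+\|\py^{j+1}(u,\vt)\|_{2,2}\lesssim\omega\qquad(j\ge0).
\]
With \eqref{GN}, this proves \eqref{e1}, as well as $\|\sD_0\|_{2,2}\lesssim A$ and $\|\sM\sD_0+\sP^2\|_{2,2}\lesssim\omega A$.

Let $J=\omega A+\|(zu,z\pi,c^2u^2-\pi^2)\|_{2,2}$. For $g\in\{u,\pi\}$, integration by parts gives
\[
\|gz_y\|_{2,2}^2=-\iint gz\,(gz_{yy}+2g_yz_y)\lesssim J\omega A\le J^2 .
\]
By \eqref{piy} it follows that $\|\sP\sQ\|_{2,2}\lesssim J$. Also $\|g^3\|_{2,2}\le\|g\|_{\infty,2}^2\|g_y\|_{2,2}\lesssim\omega^2(A+J)$. Hence
\begin{equation}\label{eJ}
\|\sS\|_{2,2}\lesssim J,\qquad \|\sD\|_{2,2}\lesssim A+J,\qquad \|\sE\|_{2,2}\lesssim\omega+J .
\end{equation}
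It remains to bound $J$.

By \eqref{Bur} and \eqref{CH}, we have $\partial_tR_i^2+\py P_i=S_i$ for $i\in\{+,-,0\}$. Here, with $\mathsf k=F_0-d\py^2R_0\in\sD$,
\begin{align*}
P_\pm&=\pm cR_\pm^2-\tfrac43bR_\pm^3-2R_\pm(d_*\py R_\pm+F_\pm),\\
S_\pm&=-2d_*(\py R_\pm)^2-2F_\pm\py R_\pm+2R_\pm g_\pm,\\
P_0&=2\mathsf k\,\py R_0-2R_0\big(\Theta(R_0)_y+\mathsf k_y+F_1\big),\\
S_0&=-2\Theta'(R_0)(\py R_0)^2+2\mathsf k\,\py^2R_0-2F_1\py R_0+2R_0\sigma .
\end{align*}
Integrate the identity for $R_\pm$ and use $R_\pm g_\pm\in\sS\sD$. This gives
\begin{equation}\label{Spm}
\|\py R_\pm\|_{2,2}^2+\|S_\pm\|_{1,1}\lesssim\omega^2+J(A+J).
\end{equation}
By \eqref{recov}, $\Theta(R_0)_y\in\sD$ and $S_0\in\sD^2$. So $\|S_0\|_{1,1}\lesssim(A+J)^2$.

For $i\ne j$ consider $\mathcal B=\iint_{y<y'}R_i^2(y)R_j^2(y')\,dy\,dy'$. Then
\[
\mathcal B'=\int(R_i^2P_j-R_j^2P_i)\,dy+\iint_{y<y'}\big(S_i(y)R_j^2(y')+R_i^2(y)S_j(y')\big)dy\,dy' .
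\]
From \eqref{Rform},
\begin{equation}\label{prod}
R_0R_\pm=z(u\pm\pi/c)+\sM\sD,\qquad R_+R_-=u^2-\pi^2/c^2+(u,\pi)^3+\sM\sD .
\end{equation}
In particular $R_iR_j\in\sS$. Also $R_\pm\py R_0\in\sS$. With $c_\pm=\pm c$ and $c_0=0$ we deduce
\[
R_i^2P_j-R_j^2P_i=(c_j-c_i)(R_iR_j)^2+\sS\cdot\sM\sD .
\]
Integrating $\mathcal B'$ in time, and using \eqref{e1} and \eqref{eJ}, we get
\[
\|R_iR_j\|_{2,2}^2\lesssim A^2\big(\omega^2+J(A+J)\big)+\omega^2(A+J)^2+\omega J(A+J)\lesssim\omega AJ+AJ^2 .
\]
By \eqref{prod}, $J\lesssim\sum_{i\ne j}\|R_iR_j\|_{2,2}+\omega(A+J)$. Thus $J^2\lesssim\omega AJ+AJ^2$, and $J\lesssim\omega A$ if $\delta_2$ is small. Now \eqref{eJ} and \eqref{Spm} give \eqref{e2}.
\end{proof}

\begin{lemma}[a priori estimate]\label{apr}
For types \textup{I--III}, $A\lesssim\|V(t_0-1)\|_0$. For type \textup{IV}, $A\lesssim\|V(t_0-1)\|_0+\|z\|_{10,2}^5$.
\end{lemma}

\begin{proof}
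The last two terms of $S_0$ lie in $\sS\sD$. Hence, for $t_0\le t\le T$,
\begin{equation}\label{R0en}
\|R_0(t)\|_0^2+\int_{t_0}^t\!\!\int\Big(2\Theta'(R_0)(\py R_0)^2+d(\py^2R_0)^2\Big)\le\|R_0(t_0)\|_0^2+C\big(\|F_0\|_{2,2}^2+\omega A^2\big).
\end{equation}
Let $\mathcal X=\|V(t_0-1)\|_0^2+\omega^2$ for types I and II, and add $\|\chi\|_{2,2}^2$ to $\mathcal X$ for types III and IV. By \eqref{R0en}, \eqref{recov} and \eqref{e2},
\[
\|R_0\|_{\infty,2}^2+\|R_0^m\py R_0\|_{2,2}^2+\|\py^2R_0\|_{2,2}^2\lesssim\mathcal X .
\]
By \eqref{Rform} and \eqref{e1}, this gives $\sup\|V\|_0^2\lesssim\mathcal X$.

Next, $\|(\chi,w_y)\|_{2,2}^2\lesssim\mathcal X$. For degenerate states this follows from \eqref{recov}. For type I it follows from \eqref{recovI}, since $\|w\|_2\lesssim\|w-c^{-2}\bar\lambda w_{yy}\|_0$. Moreover $\|w_{yy}\|_{2,2}^2\lesssim\mathcal X^{1/2}A$ by \eqref{GN}, and the derivatives of $u$ and $\vt$ have norm $\lesssim\omega$. Altogether $A^2\lesssim\mathcal X+\mathcal X^{1/2}A$, so $A^2\lesssim\mathcal X$.

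By Lemma \ref{inter}, $\omega^2=AB\lesssim A\|V(t_0-1)\|_0+A^3$. For type III, \eqref{GN} gives $\|\chi\|_0\lesssim\|z\|_0^2\|z_{yy}\|_0$, so $\|\chi\|_{2,2}^2\lesssim A^6$. For type IV it gives $\|\chi\|_0^2\lesssim\|z\|_0^{5/2}\|z_{yy}\|_0^{3/2}$, so $\|\chi\|_{2,2}^2\lesssim\|z\|_{10,2}^{5/2}A^{3/2}$. Young's inequality and the smallness of $A$ finish the proof.
\end{proof}

For type III, \eqref{GN} gives $\|\Theta(R_0)\|_{2,2}\lesssim\|R_0\|_{\infty,2}^4\|\py^2R_0\|_{2,2}\lesssim A^5$. In that case we include $\Theta(R_0)$ in $F_0$ from now on. Then, for types I--III, $R_0$ solves \eqref{C0}, and \eqref{R0en} holds with $\Theta_*$ in place of $\Theta$. Define, with norms on $(t,T)$,
\[
f(t)=\|(F_+,F_-,F_0)\|_{2,2}^2+\|F_1\|_{4/3,2}^2+\|(g_+,g_-)\|_{4/3,1}^2 .
\]

\begin{lemma}[size of the forcing]\label{forc}
If $2t_0\le t\le T$, then
\[
f(t)\lesssim\omega A^3+A^2/t_0,\qquad \|\sD(t)\|_0^2\lesssim\omega^2A^2+A^2/t_0 .
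\]
\end{lemma}

\begin{proof}
By \eqref{piy} and \eqref{basic},
\[
u_t+(\bar p_v\phi+\bar p_\theta\vt)_y+\bar\lambda\phi_{yyy}-\bar\nu u_{yy}\in\sS,\qquad \bar\eta_\theta\vt_t+\bar p_\theta u_y-\bar a\vt_{yy}\in\sS .
\]
For $j\ge1$ let
\[
L_j=-\bar p_v\|\py^j\phi\|_0^2+\bar\lambda\|\py^{j+1}\phi\|_0^2+\|\py^ju\|_0^2+\bar\eta_\theta\|\py^j\vt\|_0^2\ge0 .
\]
Apply $\py^j$ to the two equations, multiply by $\py^ju$ and $\py^j\vt$, and use $\phi_t=u_y$. After one integration by parts on the right,
\[
L_j'+\bar\nu\|\py^{j+1}u\|_0^2+\bar a\|\py^{j+1}\vt\|_0^2\lesssim\|\sS\|_0^2 .
\]
Since $\int_{t_0}^TL_j\lesssim A^2$, we have $L_j\lesssim A^2/t_0$ at some time in $[t_0,2t_0]$. Therefore $L_j(t)$ and $\int_t^T\|\sE\|_0^2$ are $\lesssim\omega^2A^2+A^2/t_0$. Each generator of $\sD$ is either controlled by some $L_j$ or lies in $\sM\sQ$, whose $L^2$ norm is $\lesssim\omega^2$. This proves the second estimate.

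By \eqref{GN} and \eqref{rules}, $\|\sQ\|_{4,\infty}^2+\|\sD\|_{4,2}^2\lesssim\omega A$. Hence
\[
\|\sQ\sD\|_{4/3,2}^2+\|\sD^2\|_{4/3,1}^2\lesssim\omega A^3,\qquad \|\vt_y\sP\|_{4/3,1}^2\lesssim B^2A^2\lesssim\omega A^3 .
\]
This proves the first estimate.
\end{proof}

\subsection{Global existence and decay}
For $U_0-\bU\in L^1$ define, from the initial data,
\begin{equation}\label{mass}
M_0=\frac1{\bar\theta}\int\big(\varepsilon+\tfrac12u^2-\bar e+\bar p\phi\big)dy,\qquad M_\pm=\int(u\mp c\phi)\,dy\pm c\ell M_0 .
\end{equation}
Let $\Phi_0$ be the entropy wave of mass $M_0$, and let $\Phi_\pm(y,t)=\Phi^{M_\pm}(y\mp ct,t)$. Recall that $\kappa=1/2$ for type I and $\kappa=1/4$ for types II and III.

\begin{theorem}[global existence, optimal decay and profile]\label{main}
Assume \textup{(H)}, and let $\bU$ be of type \textup{I}, \textup{II} or \textup{III}. There is $\epsilon>0$ such that, if $\tn{U_0-\bU}\le\epsilon$, system \eqref{NSFK} has a unique global solution, which is smooth for $t>0$.

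\textup{(a)} For all $t\ge0$, $\tn{U(t)-\bU}\le C\tn{U_0-\bU}$. For every $n$,
\[
\sup_{t\ge2}\|U(t)-\bU\|_n^2+\int_2^\infty\|(\rho_{xx},u_x,\theta_x)\|_n^2\,dt\le C_n\tn{U_0-\bU}^2,\qquad \lim_{t\to\infty}\|U(t)-\bU\|_n=0 .
\]
For type I, $\rho_{xx}$ can be replaced by $\rho_x$.

\textup{(b)} If in addition $U_0-\bU\in L^1$, with arbitrary norm, then for every $n$, as $t\to\infty$,
\[
\|(\rho_x,u-\bar u,\theta-\bar\theta)(t)\|_n=O(t^{-1/4}),\qquad \|\rho(t)-\bar\rho\|_0=O(t^{-\kappa/2}),
\]
with constants that depend on $U_0$. Moreover, in the mass coordinate,
\begin{equation}\label{asym}
\Big\|u-\bar u\pm\frac{p-\bar p}c-\Phi_\pm\Big\|_0=o(t^{-1/4}),\qquad \|s-\bar\eta-\Phi_0\|_0=o(t^{-\kappa/2}).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: global existence.} Suppose $\|V\|_X\le\delta_1$ on $[0,T]$ and $A(2,T)\le\delta_2$. Lemmas \ref{apr} and \ref{loc} give $A(2,T)+\sup_{[0,T]}\|V\|_X\lesssim\|V_0\|_X$. For small $\epsilon$ this improves both assumptions, so by continuity they hold for all $T$. The bounds in (a) follow, because the $x$-derivatives in the integral belong to $\sD$.

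From now on $A$, $B$ and $f$ are taken with final time $\infty$, and $E(t)=\sup_{\tau\ge t}\|V(\tau)\|_0^2$. Lemmas \ref{apr} and \ref{forc} give
\begin{equation}\label{Ef}
E(t)\lesssim\|V(t)\|_0^2\quad(t\ge1),\qquad f(t)\lesssim E(t/4)^2+E(t/4)/t\quad(t\ge4).
\end{equation}

\emph{Step 2: a recursive inequality.} By \eqref{Rform}, we have pointwise
\begin{equation}\label{inv}
|u|+|\pi|\lesssim|R_+|+|R_-|+|\sP|,\qquad |V|\lesssim|R_+|+|R_-|+|R_0|+|\sP|,
\end{equation}
where $|\sP|$ is a finite sum of moduli of elements of $\sP$. Lemmas \ref{inter} and \ref{apr} give
\[
\av\sP\lesssim T^{-1/2}E(T/4),\qquad \av\sD\lesssim T^{-1}E(T/4).
\]
Also $E(T)\lesssim\av V$ by \eqref{Ef}. Apply Lemma \ref{cdec} with $h=h_0T^{1/4}$, where $h_0$ is a small constant. For every sufficiently large $t_1$ and all $T\ge8t_1^2$ we obtain
\begin{equation}\label{rec}
E(T)\le\tfrac18E(T/4)+C\sum_\pm\av{R_\pm}+CT^{-1/2}\Big(\|\mathbf 1_{[-h,h]}*R_0(t_1)\|_0^2+h\|\sigma\|_{1,1}^2+\mathcal F(T)^2\Big).
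\end{equation}
Here $C$ is independent of $t_1$, $\|\sigma\|_{1,1}\lesssim E(1)$, and by H\"older's inequality
\begin{equation}\label{Fsum}
\mathcal F(T)\lesssim\sum_{\tau=2^jt_1\le T}\tau^{1/4}f(\tau)^{1/2}.
\end{equation}

\emph{Step 3: convergence to equilibrium.} Let $E_\infty=\lim E$. By \eqref{Ef}, $\lim f\lesssim E_\infty^2$. Since $L^1\cap L^2$ is dense in $L^2$, Lemma \ref{hub} gives $\limsup\|R_\pm\|_0^2\lesssim E_\infty^2$. By Plancherel's theorem, $\|\mathbf 1_{[-h,h]}*R_0(t_1)\|_0=o(h)$. So \eqref{rec} and \eqref{Fsum} imply $E_\infty\le\frac18E_\infty+CE_\infty^2$. For small $\epsilon$ this forces $E_\infty=0$, and Lemma \ref{loc}(b) completes the proof of (a).

\emph{Step 4: the rate $E=O(t^{-1/4})$.} Let $Y_0\in L^1$. By Lemma \ref{loc}(c), each $R_i(t)$ is integrable. Suppose that $0\le\beta\le1/6$ and $E(t)\le\Lambda t^{-\beta}$ on $[1,T/4]$. By \eqref{Ef},
\[
f(t)\le\Lambda't^{-2\beta}\quad\text{on }[t_1,T],\qquad \Lambda':=C(\Lambda^2+t_1^{-1/2}\Lambda).
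\]
Insert Lemma \ref{bdec}(a) and \eqref{Fsum} into \eqref{rec}. For $T\ge8t_1^2$ we get
\begin{equation}\label{rec2}
E(T)\le\tfrac18E(T/4)+C_0T^{-1/4}+C(\Lambda'+\Lambda'^2)\,T^{-\beta/(1-2\beta)} .
\end{equation}
Only $C_0$ depends on the data and on $t_1$, and no constant depends on $\beta$.

First take $\Lambda=2E(1)$, which we may assume positive. Fix $t_1$ large and $\epsilon$ small, independently of the data, so that $C(\Lambda'+\Lambda'^2)\le\Lambda/4$. Choose $T_1\ge8t_1^2$ with $C_0T_1^{-1/12}\le\Lambda/4$. Then choose an integer $N\ge3$ such that $\beta=1/(2N)$ satisfies $T_1^\beta\le2$. The bound $E(t)\le\Lambda t^{-\beta}$ holds on $[1,T_1]$, and \eqref{rec2} extends it inductively to every interval $[1,4^jT_1]$.

Next suppose $E=O(t^{-1/(2N)})$ with $N\ge3$. Then \eqref{rec2} gives $E(T)\le\frac18E(T/4)+O(T^{-1/(2N-2)})$, and hence $E=O(t^{-1/(2N-2)})$. After finitely many steps, $E=O(t^{-1/4})$.

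\emph{Step 5: optimal rates.} We now have $f=O(t^{-1/2})$ and $\mathcal F(T)=O(\log T)$. Let us identify the limiting masses. The fluxes in \eqref{Bur} and \eqref{CH} lie in $L^2$, so the masses of $R_\pm$ and $R_0$ change only through $g_\pm$ and $\sigma$. Since $\bar\theta z=V_4+\bar p\phi-\mathsf h$ and $H\to0$, we have $\int R_0=\int z\to M_0$. Up to derivatives and quadratic terms, $R_\pm$ equals $u\mp c(\phi-\ell z)$, so $\int R_\pm\to M_\pm$.

Lemma \ref{cprof}(a) gives $\av{R_0}=O(T^{-\kappa})$. Lemma \ref{bdec}(a) with $r=2/5$ gives $\|R_\pm\|_0^2=O(t^{-1/3})$. Moreover $|\vt|\lesssim|\pi|+|z|^{2m+1}+w^2$ by \eqref{vta}. So \eqref{inv} shows that $G(t_0)=O(T^{-1/3})$ for some $t_0\in[T/2,T]$. Since $B$ is nonincreasing in $t_0$, Lemma \ref{inter} yields $B^2=O(t_0^{-1/3})$ for all large $t_0$. As $\omega A^3=A^{7/2}B^{1/2}$, Lemma \ref{forc} gives
\[
f(t)=O(t^{-7/16-1/12})=O(t^{-25/48}).
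\]

The exponent exceeds $1/2$, so Lemma \ref{bdec}(b) applies and $\|R_\pm-\Phi_\pm\|_0=o(t^{-1/4})$. Repeating the previous paragraph with this information, we get $B^2=O(t_0^{-1/2})$. By \eqref{inv} we also get $E(t)=O(t^{-\kappa})$. Lemma \ref{forc} then gives $\|\sD(t)\|_0=O(t^{-5/16})$. The rates in (b) follow.

\emph{Step 6: the profile.} By \eqref{R0en}, for $t\in[T/2,T]$,
\[
\|R_0(T)\|_0^2\le\|R_0(t)\|_0^2+Cf(T/2)+CE(T/4)^{3/2}=\|R_0(t)\|_0^2+o(T^{-\kappa}).
\]
So Lemma \ref{cprof}(b) gives $\|R_0-\Phi_0\|_0=o(t^{-\kappa/2})$. By \eqref{Rform}, the differences $R_0-z$ and $R_\pm-(u\pm\pi/c)$ lie in $\sD+\sM\sQ$. Their $L^2$ norms are therefore $O(t^{-5/16})$. This proves \eqref{asym}.
\end{proof}

\begin{remark}[optimality]
The waves $\Phi_+$ and $\Phi_-$ separate, so $t^{1/4}\|u-\bar u\|_0$ has a positive limit unless $M_+=M_-=0$. For types II and III, \eqref{vta} and \eqref{asym} give, in the Eulerian variable,
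\[
\lim_{t\to\infty}t^{1/8}\|\rho(t)-\bar\rho\|_0=\frac{\bar\rho^{3/2}}{|\bar p_\theta|}\,\|\Xi\|_0 .
\]
This limit is positive exactly when $M_0\ne0$. In particular the rate $t^{-1/4}$ of \cite{PV} fails at the critical point, even for arbitrarily small perturbations in $C_c^\infty$.
\end{remark}

For type IV the function $\Theta$ is not nondecreasing. It can still be treated as a perturbation if the data are small in $L^1$.

\begin{theorem}\label{four}
Assume \textup{(H)}, and let $\bU$ be of type \textup{IV}. If $\epsilon_0:=\tn{U_0-\bU}+\|U_0-\bU\|_{L^1}$ is small enough, the solution is global and $\tn{U(t)-\bU}\le C\epsilon_0(1+t)^{-1/8}$.
\end{theorem}

\begin{proof}
Let $\Lambda=C_1\epsilon_0^2\le1$. Suppose that $\|V\|_X\le\delta_1$ on $[0,T]$, that $A(2,T)\le\delta_2$, and that $\|V(t)\|_0^2\le\Lambda t^{-1/4}$ on $[1,T]$. Lemma \ref{apr} gives
\[
A(t_0,T)^2\lesssim\|V(t_0-1)\|_0^2+\Lambda^5t_0^{-1/4}\lesssim\Lambda t_0^{-1/4}.
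\]
For small $\Lambda$ this improves the first two assumptions. For $T\ge4$ it also gives $\|V(T)\|_0^2\lesssim\av V+\Lambda^5T^{-1/4}$. On $[t_1,T]$ we get $\|\sigma\|_{1,1}\lesssim\Lambda$ and, by Lemma \ref{forc}, $f(t)\lesssim(\Lambda^2+t_1^{-1/2}\Lambda)t^{-1/3}$.

Regard \eqref{CH} as \eqref{C0} with $\Theta_*=0$ and forcing $F_0+\Theta(R_0)$. By \eqref{GN}, $\|\Theta(R_0)\|_0^2\lesssim\|R_0\|_0^5\|\py^2R_0\|_0$. The integral of this over $[t,2t]\cap[t_1,T]$ is $\lesssim\Lambda^3t^{-1/4}$. So the new term adds $C\Lambda^{3/2}T^{1/8}$ to \eqref{Fsum}.

Now repeat the derivation of \eqref{rec}, with $C\Lambda T^{-1/4}$ in place of $E(T/4)$, and use Lemma \ref{bdec}(a) with $r=1/3$. For $T\ge8t_1^2$ the result is
\[
T^{1/4}\|V(T)\|_0^2\le\tfrac18\Lambda+C\Big(\sum_i\|R_i(t_1)\|_{L^1}^2+\Lambda^2+t_1^{-1/2}\Lambda\Big).
\]
By Lemma \ref{loc}, the $L^1$ norms are at most $C(t_1)\epsilon_0$, and $T^{1/4}\|V(T)\|_0^2\le C(t_1)\epsilon_0^2$ for $T\le8t_1^2$. Choose $t_1$ large, then $C_1$ large, then $\epsilon_0$ small. In both ranges of $T$ we get $T^{1/4}\|V(T)\|_0^2\le\Lambda/2$. A continuity argument and Lemma \ref{loc} conclude the proof.
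\end{proof}

\section{Instability of the remaining states}\label{sec6}

\begin{theorem}\label{unst}
Assume \textup{(H)}, and suppose that $\bU$ is not of type \textup{I}, \textup{II} or \textup{III}. There are $\delta>0$ and a sequence of Schwartz perturbations, tending to $0$ in every $H^n$, none of which yields a global solution with $\sup_t\tn{U(t)-\bU}\le\delta$. If $\bar p_\rho<0$, or $\bar p_\rho=0\ne\bar p_{\rho\rho}$, the sequence can be chosen to tend to $0$ in $L^1$ as well.
\end{theorem}

\begin{proof}
One of the following three cases occurs.

\emph{Case 1: $\bar p_\rho<0$.} The symbol $-\xi^2\mathsf B(0)+i\xi\mathsf f'(0)$ leaves the subspace $\{\hat w=i\xi\hat\phi\}$ invariant. Its eigenvalues there are the roots $x$ of
\[
\big(x^2+\bar\nu\xi^2x+\xi^2(\bar\lambda\xi^2-\bar p_v)\big)(\bar\eta_\theta x+\bar a\xi^2)+\bar p_\theta^2\xi^2x,
\]
and the remaining eigenvalue is $-\xi^2$. There is a positive root when $0<\bar\lambda\xi^2<\bar p_v$. Let $\Lambda>0$ be the supremum over $\xi$ of the real parts of the eigenvalues. By parabolicity for large $\xi$ and compactness for bounded $\xi$, convolution with $\Gamma_j$ has norm $\lesssim e^{5\Lambda j/4}$ on $H^1$.

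Let $g$ be a Gaussian. The Fourier transforms of $(g,g',0,0)$, $(0,0,g,0)$ and $(0,0,0,g)$ span the invariant subspace. On some interval of frequencies there is an eigenvalue with real part at least $3\Lambda/4$. So for one of these three data, say $V_*$, the sequence $e^{-2\Lambda j/3}N_j$ is unbounded, where $N_j=\|\Gamma_j*V_*\|_1$. Hence there are arbitrarily large $n$ with $N_j\le e^{-2\Lambda(n-j)/3}N_n$ for all $j\le n$.

Take $V_0=\delta'V_*/N_n$, with $\delta'$ small and fixed. We claim that $\|V(j)\|_1\le2\delta'e^{-2\Lambda(n-j)/3}$ for $j\le n$. If this holds for the indices below $j$, Lemma \ref{loc}(a) gives
\[
\|V(j)-\Gamma_j*V_0\|_1\lesssim\delta'^2\sum_{i<j}e^{5\Lambda(j-i)/4}e^{-4\Lambda(n-i)/3}\lesssim\delta'^2e^{-4\Lambda(n-j)/3}.
\]
This proves the claim by induction, and it also gives $\|V(n)\|_1\ge\delta'/2$. By Lemma \ref{loc}(a), $\|V(n-1)\|_X\gtrsim\delta'$, although $V_0\to0$ in the Schwartz class as $n\to\infty$.

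\emph{Case 2: $\bar p_\rho=0\neq\bar p_{\rho\rho}$, or type \textup{IV}.} Then $W(\phi)=W_0\phi^{j+1}+O(\phi^{j+2})$ with $j\in\{2,3,4\}$ and $W_0\ne0$. If $j=3$, then $W_0<0$. So there is $g\in C_c^\infty$ with $I:=\int(\frac12\bar\lambda g'^2+W_0g^{j+1})<0$. Take
\[
\phi_0(y)=\epsilon^2g(\epsilon^{j-1}y),\qquad u_0=\vt_0=0 .
\]
Then $H(0)=\epsilon^{j+3}(I+o(1))<0$, while $\|\phi_0\|_n^2=O(\epsilon^{5-j})$ and $\|\phi_0\|_{L^1}=O(\epsilon^{3-j})$.

Choose $\delta'\le\delta_1$ so small that $W\ne0$ for $0<|\phi|\le\delta'$, and suppose $\|V(t)\|_X\le\delta'$ for all $t$. By \eqref{Hid} and \eqref{hexp},
\[
-C\|\phi(t)\|_{L^\infty}\le H(t)\le H(0)<0 .
\]
Hence $\iint\sigma<\infty$, and there are points $y_n$ such that $|\phi(y_n,n)|$ is bounded away from zero. By Lemma \ref{loc}(b), a subsequence of $V(y+y_n,t+n)$, $0\le t\le1$, converges locally smoothly. The limit is a solution with values in every $H^n$, with $\phi(0,0)\ne0$ and $\sigma=0$.

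For this limit $u=\vt=0$, and therefore $\Sigma=0$. Multiplying by $w$ and integrating gives $W(\phi)=\frac12\lambda w^2$. At a maximum of $|\phi(\cdot,0)|$ we find $W(\phi)=0$, a contradiction.

\emph{Case 3: $\bar p_\rho=\bar p_\theta=0$.} Fix $0\ne g\in C_c^\infty$ and put $g_j(y)=L^{-1/2}g^{(j)}(y/L)$ with $L\ge1$. Take $u_0=-\epsilon g_2$ and $\phi_0=\vt_0=0$, and suppose $\|V(t)\|_X\le\delta_1$ for all $t$. Now $\Sigma-(\bar\nu u-\bar\lambda w)_y$ is quadratic, so its $L^1$ norm is $\lesssim1+t^{-1/2}$. Hence
\[
\Big|\frac d{dt}\int ug_2\Big|\lesssim L^{-3/2}(1+t^{-1/2}),\qquad \frac d{dt}\int\phi g_1=-\frac1L\int ug_2 .
\]
At time $t=L/\epsilon^2$ this gives $\int\phi g_1=\epsilon^{-1}\|g''\|_0^2+O(\epsilon^{-4}L^{-1/2})$. For $L=\epsilon^{-8}$ and small $\epsilon$, this contradicts $\|\phi\|_0\le\delta_1$.
\end{proof}

Call $\bU$ \emph{stable} for a given norm on the initial perturbation if $\sup_t\tn{U(t)-\bU}$ tends to $0$ with that norm. Theorems \ref{main}, \ref{four} and \ref{unst} give the following classification.

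\begin{corollary}\label{class}
Assume \textup{(H)}.

\textup{(a)} The state $\bU$ is stable for $\tn{\cdot}$ if and only if it is of type \textup{I}, \textup{II} or \textup{III}.

\textup{(b)} If $(\bar p_\rho,\bar p_\theta)\ne(0,0)$, it is stable for $\tn{\cdot}+\|\cdot\|_{L^1}$ if and only if $\bar p_\rho>0$ or $\bar p_\rho=\bar p_{\rho\rho}=0$.

In both cases stability implies that small perturbations tend to zero. The criteria are unchanged if the norm $\tn{\cdot}$ of the data is replaced by that of $H^{n+1}\times H^n\times H^n$, $n\ge1$.
\end{corollary}

For data that are also small in $L^1$, the states with $\bar p_\rho=\bar p_{\rho\rho}=\bar p_\theta=0$ are the only ones left undecided here.

\appendix

\section{Proof of Lemma \ref{loc}}\label{appA}

By Lyapunov's theorem there is a symmetric matrix $\mathsf S>0$ such that $\mathsf S\mathsf B(V)$ has positive definite symmetric part for $|V|\le\delta_0$. It follows that $\exp(-\xi^2\mathsf B(0)+i\sqrt t\,\xi\mathsf f'(0))$ is bounded in the Schwartz class for bounded $t$. By scaling,
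\begin{equation}\label{ker}
\int|y|^r|\py^j\Gamma_t|\,dy\le Ct^{(r-j)/2}\qquad(r,j\ge0,\ t\text{ bounded}).
\end{equation}
Equation \eqref{par} is equivalent to $V=\Gamma_t*V_0+\mathcal IN(V)$, where
\[
\mathcal IN=\int_0^t\py\Gamma_{t-\tau}*N(\tau)\,d\tau,\qquad N(V)=(\mathsf B(V)-\mathsf B(0))V_y+\mathsf f(V)-\mathsf f(0)-\mathsf f'(0)V .
\]

(a) Let $[g]=\sup_h|h|^{-1/2}\|g(\cdot+h)-g\|_X$. With suprema over $0<t\le2$, set
\[
\|V\|_*=\sup\big(\|V\|_X+t^{1/2}\|V_y\|_X+t^{3/4}[V_y]\big),\qquad \|N\|_{**}=\sup\big(t^{1/2}\|N\|_X+t^{3/4}[N]\big).
\]
Since $[V]\lesssim t^{-1/4}\|V\|_*$, small $V,V'$ satisfy
\[
\|N(V)-N(V')\|_{**}\lesssim(\|V\|_*+\|V'\|_*)\|V-V'\|_* .
\]
By \eqref{ker}, $\|\Gamma_t*V_0\|_*\lesssim\|V_0\|_X$.

We claim that $\|\mathcal IN\|_*\lesssim\|N\|_{**}$. The bound on $\|\mathcal IN\|_X$, and the contribution of $\tau\le t/2$ to the other two terms, follow directly from \eqref{ker}. For $\tau\ge t/2$ put $t'=t-\tau$. The derivatives of $\Gamma_{t'}$ have mean zero, so $g=\py^2\Gamma_{t'}*N$ satisfies
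\[
\|g\|_X\lesssim t'^{-3/4}[N],\qquad \|g(\cdot+h)-g\|_X\lesssim\min\big(t'^{-3/4},|h|t'^{-5/4}\big)[N].
\]
The integrals of these two factors in $t'$ are $\lesssim t^{1/4}$ and $\lesssim|h|^{1/2}$, which proves the claim. The contraction principle gives a fixed point with the stated bounds.

Next,
\begin{equation}\label{mr}
\|\mathcal IN\|_{C([0,2];L^2)}+\|\py\mathcal IN\|_{2,2}+\|t^{-1/2}\mathcal IN\|_{2,2}\lesssim\|N\|_{2,2}.
\end{equation}
The first two terms are bounded by the energy estimate with $\mathsf S$. For the third, apply Minkowski's inequality to
\[
t^{-1/2}\|\mathcal IN(t)\|_0\lesssim\int_0^1(1-x)^{-1/2}\|N(xt)\|_0\,dx .
\]
By \eqref{mr} the Picard iterates are bounded in $L^2(0,2;H^1)$, and the fixed point is a solution. If $V'$ is another solution and $D=V-V'$, then $|N(V)-N(V')|\lesssim\delta_0(|D_y|+t^{-1/2}|D|)$. So \eqref{mr} gives $D=0$.

(b) Restarting (a) gives $\|V_y(t)\|_{L^\infty}\lesssim1+t^{-1/2}$. Apply $\py^n$ to \eqref{par} and multiply by $\mathsf S\py^nV$. Moser's inequalities give $\|[\py^n,\mathsf B(V)]V_y\|_0\lesssim\|V_y\|_{L^\infty}\|\py^nV\|_0$ and $\|\py^n(\mathsf f(V)-\mathsf f(0))\|_0\lesssim\|\py^nV\|_0$. Hence, for some $c_2>0$,
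\[
\frac d{dt}\|\mathsf S^{1/2}\py^nV\|_0^2+c_2\|\py^{n+1}V\|_0^2\le C_n\big(1+n\|V_y\|_{L^\infty}^2\big)\|\py^nV\|_0^2 .
\]
For $t>0$ this is justified by induction on $n$, using difference quotients. Integrating these inequalities successively, with cutoffs in time for the smoothing estimate, proves (b).

(c) The components $\phi_0$, $u_0$ and $V_4(0)$ are integrable, and $w_0=\py\phi_0$. So $\Gamma_t*V_0\in W^{n,1}$, with the required bound. The energy inequalities bound $\int_0^t\|N(V)\|_{L^1}$ and $\sup_{[t/2,t]}\|N(V)\|_{W^{n,1}}$ by $C_{n,t}\|V_0\|_0^2$. The bound on $\mathcal IN(V)$ then follows from \eqref{ker}. Conservation follows by testing \eqref{par} against cutoffs, since the flux is in $L^2$. \qed

\section{Proof of Lemma \ref{prof}}\label{appB}

Let $\Xi_0$ be $M$ times the kernel of $e^{-d\partial_x^4}$. It is a Schwartz function and solves the problem for $\gamma=0$. With $\Xi=\Xi_0+Z'$, the equation becomes
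\[
dZ''''-\gamma(\Xi^3)'-\tfrac14xZ'=0 .
\]
On $H_0^2(-L,L)$ the left side is a continuous and strongly monotone operator, because $-\frac14\int xZ'Z=\frac18\int Z^2$. So the Browder--Minty theorem gives a solution there. Test the equation with $Z$ and use $\Xi^3Z'\ge\Xi_0^3Z'$. This bounds $Z$ in $H^2$, and hence $\Xi$ in $L^\infty$, uniformly in $L$.

Now test with $\varpi Z$, where $\varpi=1+\epsilon^2x^2$ and $0<\epsilon\le1$. We have $|\varpi'|+|\varpi''|\le3\epsilon\varpi$ and $(x\varpi)'\ge\varpi$. Hence, with $C$ independent of $L$ and $\epsilon$,
\[
\int\varpi\big(dZ''^2+\tfrac18Z^2\big)\le C\epsilon\int\varpi\big(Z^2+Z'^2+Z''^2+\Xi_0^2\big)+\gamma\int\varpi|\Xi_0^3Z'| .
\]
Integration by parts gives $\int\varpi Z'^2\lesssim\int\varpi(Z^2+Z''^2)$. For small fixed $\epsilon$ we thus bound $\int\varpi(Z^2+Z'^2+Z''^2)$ uniformly in $L$. Letting $L\to\infty$ along a subsequence gives a solution with $x\,\Xi\in L^2$ and $\int\Xi=M$.

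If $\Xi_1,\Xi_2$ are two solutions, then $Z=\int_{-\infty}^x(\Xi_1-\Xi_2)$ lies in $H^2$ by Hardy's inequality, and $xZ'\in L^2$. Testing the difference of the equations with $Z$ gives $d\|Z''\|_0^2+\frac18\|Z\|_0^2\le0$. \qed

\end{document}
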